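\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\wh}{w^{\mathrm h}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SDP}{SDP}
\DeclareMathOperator{\err}{err}
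\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\allowdisplaybreaks[2]
\title{Optimal Differentially Private Cut Release\\ for Every $\delta$ and Every Relative Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the additive error needed to release all cuts of a weighted $n$-vertex graph with relative error $\gamma$ under $(\eps,\delta)$-edge differential privacy. For all $0\le\gamma\le1/4$, $0<\eps\le1$, and $0\le\delta\le1/100$, it is
\[
 \Theta\Bigl(n\min\Bigl\{\sqrt n,\frac1\gamma\Bigr\}
 \min\Bigl\{\frac{\log(2+n\gamma^2)}{\eps},
 \frac{\sqrt{\log(2+n\gamma^2)\log(2+\eps/\delta)}}{\eps},\frac1\delta\Bigr\}\Bigr),
\]
and a polynomial-time algorithm attains it with probability $1-e^{-n}$. Liu and Meng recently settled the case of inverse-polynomial $\delta$ and $\gamma\ge n^{-1/2+\Omega(1)}$. Outside that range we improve both their upper and their lower bound. Inside it we remove the need to choose $\gamma$: one synthetic graph approximates every cut of value $W$ within $O(\sqrt{Wn\log n/\eps}+n\log n/\eps)$, which is optimal for all these $\gamma$ at once.
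\end{abstract}

\section{Introduction}\label{sec:intro}

A synthetic graph that preserves the cuts of a sensitive network can replace that network in many partitioning and clustering computations. We ask how accurate such a graph can be if it must be produced with differential privacy~\cite{DMNS06}.

The input is a graph $G$ on the public vertex set $V=[n]$ with arbitrary nonnegative edge weights $w_G$. Inputs are adjacent when their weight vectors are at $\ell_1$ distance at most one. Write $w_G(S)$ for the weight of the cut $(S,V\setminus S)$. The goal is a nonnegative weighted graph $H$ such that
\begin{equation}\label{eq:goal}
 |w_G(S)-w_H(S)|\le\gamma w_G(S)+B\qquad\text{for all }S\subseteq V,
\end{equation}
with the additive error $B$ as small as the relative error $\gamma$ and the privacy parameters $(\eps,\delta)$ allow.

Table~\ref{tab:prior} lists earlier bounds. Independent noise on each pair gives error of order $n^{3/2}/\eps$ with $\gamma=0$~\cite{GRU12}, and less is possible for graphs of small total weight~\cite{EKKL20}. For constant $\gamma$, Blocki et al.~\cite{BBDS12} obtained nearly linear error in exponential time. Polynomial-time algorithms reached $n^{5/4+o(1)}$~\cite{ACD25}, then $n^{13/12+o(1)}$ for unweighted graphs~\cite{FLP26}, and then $O(n\log^7n)$ in the work of Eli\'a\v s et al.~\cite{EKK26}.

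Liu and Meng~\cite{LM26} achieved $B=O(n\log n/(\eps\gamma))$ when $\gamma,\eps,\delta$ and the failure probability are at least inverse polynomial. They also proved~\cite[Section~5]{LM26} that for large $n$, $0<\gamma\le1/4$, $\eps\le1$, and $\delta\le\eps/100$, any mechanism that satisfies~\eqref{eq:goal} with probability $3/4$ on every input has
\begin{equation}\label{eq:LM}
 B=\Omega\Bigl(\frac n\eps\min\{\sqrt n,\gamma^{-1}\}
 \min\{\log(2+n\gamma^2),\log(\eps/\delta)\}\Bigr).
\end{equation}
These bounds meet when $\delta/\eps=n^{-\Theta(1)}$ and $\gamma\ge n^{-1/2+\Omega(1)}$. We find the optimal error in the remaining ranges. We also show that, in the range where their bounds meet, $\gamma$ need not be fixed before the release.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & Range of $\delta$ & Running time & Additive error $B$\\
\midrule
\cite{BBDS12} & $\delta\ge0$ & exponential & $n\poly(\log n)$\\
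\cite{ACD25} & $\delta\ge n^{-c}$ & polynomial & $n^{5/4+o(1)}$\\
\cite{FLP26} (unweighted) & $\delta\ge n^{-c}$ & polynomial & $n^{13/12+o(1)}$\\
\cite{EKK26} & $\delta\ge n^{-c}$ & polynomial & $O(n\log^7n)$\\
\cite{LM26} & $\delta\ge n^{-c}$ & polynomial & $O(n\log n)$\\
Theorem~\ref{thm:main} & $\delta\ge0$ & polynomial & $O(n\min\{\log n,\sqrt{\log n\log(1/\delta)},1/\delta\})$\\
\midrule
Lower bound~\cite{LM26} & $\delta\ge0$ & any & $\Omega(n\min\{\log n,\log(1/\delta)\})$\\
Theorem~\ref{thm:lower} & $\delta\ge0$ & any & $\Omega(n\min\{\log n,\sqrt{\log n\log(1/\delta)},1/\delta\})$\\
\bottomrule
\end{tabular}
\caption{Bounds for~\eqref{eq:goal} with constant $\eps,\gamma,c$ and $\delta\le\eps/100$.}\label{tab:prior}
\end{table}

\subsection{Our results}

With the convention $1/0=\infty$, put $\ell_\gamma\coloneqq\log(2+n\gamma^2)$, $\ell_\delta\coloneqq\log(2+\eps/\delta)$, and
\begin{equation}\label{eq:Bstar}
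 B^\star\coloneqq n\min\Bigl\{\sqrt n,\frac1\gamma\Bigr\}
 \min\Bigl\{\frac{\ell_\gamma}\eps,\frac{\sqrt{\ell_\gamma\ell_\delta}}\eps,\frac1\delta\Bigr\}.
\end{equation}

\begin{theorem}[Release for all parameters]\label{thm:main}
Let $n\ge2$, $0\le\gamma\le1/4$, $0<\eps\le1$, and $0\le\delta\le1/100$. There is a polynomial-time $(\eps,\delta)$-differentially private algorithm whose output, on every nonnegative weighted graph, is a nonnegative weighted graph that satisfies~\eqref{eq:goal} with $B=O(B^\star)$ with probability at least $1-e^{-n}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $n$ be sufficiently large and let $\gamma,\eps,\delta$ be as in Theorem~\ref{thm:main}. If an $(\eps,\delta)$-differentially private mechanism satisfies~\eqref{eq:goal} with probability at least $3/4$ on every input, then $B=\Omega(B^\star)$.
\end{theorem}

For example, take constant $\eps,\gamma$ and $\delta=1/\log n$. The bounds of~\cite{LM26} are $\Omega(n\log\log n)$ and $O(n\log n)$, and the optimal error is $\Theta(n\sqrt{\log n\log\log n})$.

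\begin{theorem}[One release for all relative errors]\label{thm:all}
Let $n\ge2$, $0<\eps\le1$, $0<\delta\le1/100$, and $\ell=\log n+\ell_\delta$. There is a polynomial-time $(\eps,\delta)$-differentially private algorithm that outputs a nonnegative weighted graph $H$ such that, with probability at least $1-e^{-n}$,
\[
 |w_G(S)-w_H(S)|=O\Bigl(\sqrt{\frac{n\ell}{\eps}\,w_G(S)}+\frac{n\ell}\eps\Bigr)
 \qquad\text{for all }S\subseteq V.
\]
Equivalently, this one graph satisfies~\eqref{eq:goal} with $B=O(n\ell/(\eps\gamma))$ for every $\gamma\in(0,1/4]$.
\end{theorem}

Thus the guarantees of~\cite[Theorem~1.1]{LM26} for all $\gamma$ can be had together, at the privacy cost of one of them. Dividing the budget among dyadic values of $\gamma$ by basic composition would multiply $B$ by $\log n$. Theorem~\ref{thm:all} matches $B^\star$ when $\delta/\eps=n^{-\Theta(1)}$ and $\gamma\ge n^{-1/2+\Omega(1)}$. We do not know whether a single release can match $B^\star$ for all $\gamma$ in the other ranges.

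All implied constants are absolute. As in~\cite{EKK26}, running time counts operations on real numbers; see Appendix~\ref{sec:impl}.

\subsection{Technical overview}

Our algorithms use private multiplicative weights~\cite{HR10}. An oracle with temperature $\lambda$ samples a vector $z\in\R^n$ that exposes an error of the current candidate, up to an additive loss $O(n\lambda)$. Each pair $uv$ is then reweighted according to $(z_u-z_v)^2$. If $N$ calls cost about $\sqrt{Nr}/\lambda$ in privacy, and $N=O(\ell_\gamma/\gamma^2)$ calls suffice, the error is $n\sqrt{\ell_\gamma r}/(\eps\gamma)$. We realize this with $r=\min\{\ell_\gamma,\ell_\delta\}$. The term $1/\delta$ comes from randomized rounding of the weights.

\paragraph{A resolvent oracle.}
Given a symmetric matrix $A$, we draw a hidden vector $\nu$ from a log-concave density and release $z=(\diag(\nu)-A)^{-1}g$ for a noise vector $g$. The density of $\nu$ contains a barrier that can only increase when a coordinate of $\nu$ is raised. This monotonicity yields the accuracy and the tails of $z$. It also bounds the first two derivatives of the log-likelihood in each edge weight, at every $z$.

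\paragraph{Cooling in phases.}
The standard regret bound is proportional to the total weight of the graph, which is too large. We lower the temperature geometrically and start each phase from the output $h_0$ of the preceding one. The comparator in the regret bound is chosen in hindsight. It follows the input on pairs that the samples often separate and follows $h_0$ on the others. If the interpolation uses a Gaussian kernel, the error it introduces is exactly a difference of two semidefinite tests, and the preceding phase controls these.

\paragraph{Privacy accounting.}
A call costs the pair $uv$ in proportion to $(z_u-z_v)^2$, which gives the case $r=\ell_\delta$. The accumulated cost is public, and the pairs on which it is large have small total weight. For Theorem~\ref{thm:all} we try $\gamma=1/4,1/8,\ldots$ in turn, and a pair that has used its budget is retired and released separately. For $r=\ell_\gamma$ we add sparse noise to the input, following Zou~\cite{Zou26}; this turns the second-derivative bound into pure privacy.

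\paragraph{The lower bound.}
We label about $\gamma^{-2}$ blocks of vertices by $\{\pm1\}^k$, where $k=\Theta(\ell_\gamma)$. The edges from any other vertex into a block encode a data set, and accurate cuts reveal its mean. A fingerprinting argument then applies. To cover large $\delta$, we draw the data in groups of correlated but distinct points.

\subsection{Comparison with Liu and Meng}

Three ingredients come from~\cite{LM26} and its predecessors~\cite{EKKL20,FLP26,EKK26}: a separate release of heavy edges, a semidefinite relaxation accessed through random vectors, and a relative-entropy potential. Using one sample per update is an idea of~\cite{LM26}. Their log-determinant oracle, degree layers, and validation of updates are replaced here by the resolvent oracle and the phases.

Charging a pair according to its fractional cut value, and retiring it when the charge is large, is due to Eli\'a\v s et al.~\cite{EKK26}; we apply it across values of $\gamma$. Lemma~\ref{lem:pure} adapts the smoothing principle of Zou~\cite{Zou26}, developed for the selection-only updates of Fitzsimons~\cite{Fit26}, to unbounded samples. Zou's algorithm enumerates the queries, of which there are $2^n$ here. Chen, Sridharan, and Steurer~\cite{CSS26} obtain purely private semidefinite algorithms for structured instances by sketching. The form of our sample resembles objective perturbation~\cite{CMS11}, and squared resolvents are familiar from spectral sparsification~\cite{BSS12,ALO15}. The lower bound combines the random signs used in~\cite{LM26} with fingerprinting~\cite{BUV14} and the group-privacy argument of Steinke and Ullman~\cite{SU16}.

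\paragraph{Organization.}
Section~\ref{sec:prelim} collects general tools. Sections~\ref{sec:alg} and~\ref{sec:analysis} describe and analyze the algorithms, Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Appendix~\ref{sec:impl} treats running time and sampling error.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $C,c$ are positive absolute constants that may change between occurrences. Functions of vectors, inequalities between vectors, and the product $\odot$ are coordinatewise. The standard basis of $\R^n$ is $(\be_u)$.

\paragraph{Graphs and cuts.}
Let $\cP=\binom V2$ and write $w=w_G$. For a pair $e=uv$, put $d_e=\be_u-\be_v$. A signed edge vector $x\in\R^{\cP}$ has Laplacian $L_x=\sum_ex_ed_ed_e^\top$ and cut values $x(S)$. Our tests form the convex set
\[
 \cQ\coloneqq\bigl\{(d_e^\top Xd_e)_{e\in\cP}:X\succeq0,\ X_{uu}\le1\text{ for all }u\bigr\}\subseteq[0,4]^{\cP}.
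\]
It contains $0$, $\one$, and the indicator of every cut. If $D$ is a vector of squared Euclidean distances, then the kernel $(e^{-D_{uv}})$ is positive semidefinite~\cite{Sch38}. Taking $X$ to be half of this kernel gives
\begin{equation}\label{eq:kernel}
 \one-e^{-D}\in\cQ.
\end{equation}
Define $\SDP(x)\coloneqq\max_{q\in\cQ}\ip xq\ge0$, $\norm x_{\cQ}\coloneqq\max_{q\in\cQ}|\ip xq|$, and
\[
 \err_a(h,b)\coloneqq\max_{\theta=\pm1}\SDP\bigl(\theta(b-h)-ab\bigr).
\]
This error is jointly convex in $(h,b)$, is $4(1+a)$-Lipschitz in $b$ for the $\ell_1$ norm, and satisfies
\begin{equation}\label{eq:err}
 |\ip{h-b}q|\le a\ip bq+\err_a(h,b)\qquad\text{for all }q\in\cQ.
\end{equation}
If $\xi\in\R^{\cP}$ has independent centered coordinates, then
\begin{equation}\label{eq:noise}
 \E\norm\xi_{\cQ}\le C\bigl(n\,\E\norm\xi_2^2\bigr)^{1/2}.
\end{equation}
Indeed, Grothendieck's inequality gives $\norm\xi_{\cQ}\le C\max_{s,t\in\{\pm1\}^n}\sum_{uv}\xi_{uv}(s_u-s_v)(t_u-t_v)$. After symmetrization and conditioning on $|\xi|$, this is a maximum of $4^n$ sub-Gaussian variables with variance proxy $O(\norm\xi_2^2)$.

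Our algorithms first produce signed estimates. The next lemma converts them into one graph.

\begin{lemma}[Reconciliation]\label{lem:reconcile}
Given a list of $\widehat w_i\in\R^{\cP}$, $a_i\in[0,1/3]$, and $B_i\ge1$, one can compute $h\ge0$ in polynomial time with the following property. If $w\ge0$ and $\err_{a_i}(\widehat w_i,w)\le B_i$ for all $i$, then $|h(S)-w(S)|\le3a_iw(S)+5B_i$ for all $i$ and $S$.
\end{lemma}
\begin{proof}
Minimize the convex function $\max_i\{\err_{a_i}(\widehat w_i,h)-B_i\}$ over $h\ge0$ to additive accuracy one, by the ellipsoid method. The test $q=\one$ bounds the region to be searched. Comparison with $w$ gives $\err_{a_i}(\widehat w_i,h)\le2B_i$. Hence $|h(S)-w(S)|\le a_i(h(S)+w(S))+3B_i$, and rearranging proves the claim.
\end{proof}

\paragraph{Differential privacy.}
A mechanism $\mathcal M$ is $(\eps,\delta)$-differentially private if
$\Pr[\mathcal M(w)\in\mathcal A]\le e^\eps\Pr[\mathcal M(w')\in\mathcal A]+\delta$
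for all adjacent $w,w'$ and all events $\mathcal A$. We use postprocessing, adaptive composition, the Laplace mechanism, and group privacy, by which $k$ adjacent changes cost $(k\eps,ke^{k\eps}\delta)$~\cite{DR14}. A \emph{trial} is a mechanism that may abort. We call it $(\eps,\delta)$-private if the inequality holds for all events that exclude aborting. The following lemma is a form of private selection~\cite{LT19}.

\begin{lemma}[Amplification]\label{lem:amplify}
Let $\eps\le1$, and let $\Psi(o,w)$ be a score that changes by at most $10$ between adjacent inputs. Suppose that on every input $w$, an $(\eps,\delta)$-private trial returns $o$ with $\Psi(o,w)\le0$ with probability at least $p$. For any $\beta\in(0,1)$, there is an $(O(\eps),O(\delta/p))$-differentially private mechanism that runs $O(p^{-1}\log(4/(\eps\beta)))$ trials and returns $o$ with $\Psi(o,w)\le\eps^{-1}\log(2/(p\beta))$ with probability at least $1-\beta$.
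\end{lemma}
\begin{proof}
Reject aborted trials, and accept an output $o$ with probability $\exp(-\eps\Psi(o,w)_+)$. The subprobability measure $\pi_w$ of accepted outputs has mass $p_w\ge p$, and $\pi_w(\mathcal A)\le e^{11\eps}\pi_{w'}(\mathcal A)+\delta$ for adjacent inputs. In particular $p_{w'}\le(e^{11\eps}+\delta/p)p_w$. The law $\pi_w/p_w$ of the first accepted output is therefore $(22\eps,O(\delta/p))$-differentially private. It gives the event $\Psi>t\ge0$ probability at most $e^{-\eps t}/p$.

To bound the number of trials, return a fixed default output at the start with probability $\beta/4$. Also return it if the first $\lceil p^{-1}\log(4/(\eps\beta))\rceil$ trials are all rejected. The second rule applies with probability at most $\eps\beta/4$. Because of the first rule, it changes the probability of every event by a factor $e^{\pm O(\eps)}$.
\end{proof}

\paragraph{Relative entropy.}
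For positive edge vectors, $\KL(f\Vert h)\coloneqq\sum_e[f_e\log(f_e/h_e)-f_e+h_e]$. Each summand is nonnegative, is convex in $f_e$, and decreases as $h_e$ moves toward $f_e$.

\section{The algorithm}\label{sec:alg}

It suffices to prove $(O(\eps),O(\delta))$-privacy, since dividing $\eps$ and $\delta$ by a common constant changes our error bounds by a constant factor. We may therefore assume that $\eps$ is below a small absolute constant.

The main subroutine takes a relative error $\gamma\in[n^{-1/2},1/4]$ and two logarithmic parameters, $\ell\ge\ell_\gamma$ and $r\in[\log2,\ell]$. Note that $\ell>1$. Put
\begin{equation}\label{eq:params}
\begin{aligned}
 U&\coloneqq\frac{4\ell}\eps,&\qquad
 \mu&\coloneqq\frac1{\eps n\gamma^2},&\qquad
 \lambda&\coloneqq\frac{C_\lambda\sqrt{\ell r}}{\eps\gamma},\\
 a_j&\coloneqq c_a\gamma\kappa^j,&
 \lambda_j&\coloneqq\kappa^{-4j}\lambda,&
 N_j&\coloneqq\lceil C_N\ell/a_j^2\rceil,
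\end{aligned}
\end{equation}
and let $J$ be the least integer with $\kappa^{-4J}\ge n\ell$. The absolute constants $\kappa\le1/2$, $c_a\le1/3$, $C_N\ge1$, and $C_\lambda\ge2$ are chosen in this order. Until Section~\ref{sec:upper}, unnamed constants do not depend on $C_\lambda$.

\subsection{Heavy edges}

We release $y=w+\zeta$ with independent $\zeta_e\sim\Lap(1/\eps)$, which is $(\eps,0)$-differentially private. The public heavy part is $\wh\coloneqq y-\clip(y)$, where $\clip$ projects each coordinate onto $[-U,U]$. What remains is a bounded graph plus centered noise.

\begin{lemma}[The light part]\label{lem:light}
We can write $w-\wh=b+\xi$, where $0\le b_e\le\min\{w_e,2U\}$, the $\xi_e$ are independent and centered, $\E\xi_e^2\le CU^2e^{-\eps U}$, and $\xi_e=0$ whenever $|\zeta_e|\le U$.
\end{lemma}
\begin{proof}
We have $w_e-\wh_e=\clip(w_e+\zeta_e)-\zeta_e$. If $|\zeta_e|\le U$, this equals $\min\{w_e,U-\zeta_e\}$, and we take it as $b_e$. Otherwise, let $b_e$ be its conditional mean given $|\zeta_e|>U$. By symmetry, this mean is $\E[\clip(w_e+\zeta_e)\mid|\zeta_e|>U]$. As a function of $w_e$ it is nondecreasing, $1$-Lipschitz, and zero at zero, so it lies in $[0,\min\{w_e,U\}]$. Finally, $\E\xi_e^2\le\E[(U+|\zeta_e|)^2;|\zeta_e|>U]\le CU^2e^{-\eps U}$.
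\end{proof}

\subsection{The oracle and the search}

For a symmetric $n\times n$ matrix $M$, define the barrier
\[
 \psi(M)\coloneqq\prod_i\bigl(1-(M^{-1})_{ii}\bigr)_+^3\quad\text{if }M\succ0,
 \qquad\psi(M)\coloneqq0\quad\text{otherwise}.
\]
On a symmetric matrix $A$, the oracle draws $\nu\in\R^n_{\ge0}$ with density
\begin{equation}\label{eq:oracle}
 \frac1{\mathcal Z_A}\psi(M)\,e^{-\sum_i\nu_i},\qquad M=\diag(\nu)-A.
\end{equation}
It then draws independent $g_1,\ldots,g_n$ with density $\rho(t)=1/(\pi\cosh t)$ and returns $z=M^{-1}g$. The vectors $\nu$ and $g$ are not released. We write $q(z)_{uv}\coloneqq(z_u-z_v)^2$.

Algorithm~\ref{alg:search} is defined for every real edge vector $x$. It adds the floor $\mu$ to all pairs and keeps its candidates in the box $\cB\coloneqq[\mu,\mu+2U]^{\cP}$.

\begin{algorithm}[htbp]
\caption{\textsc{Search}$(x)$}\label{alg:search}
\begin{algorithmic}[1]
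\State $\bar x\gets x+\mu\one$ and $\bar h\gets\mu\one$
\For{$j=J-1,\ldots,0$}\Comment{one phase}
 \State $h_0\gets\bar h$
 \For{$t=0,\ldots,N_j-1$}
  \State Draw a uniform sign $\theta_t$
  \State Call the oracle on $\lambda_j^{-1}L_{\theta_t(\bar x-h_t)-a_j\bar x}$ to get $z_t$; put $q_t=q(z_t)$
  \State $h_{t+1}\gets h_t\odot\exp(\theta_t\min\{a_{j+1}q_t,1\})$, clipped to $\cB$
 \EndFor
 \State $\bar h\gets N_j^{-1}\sum_{t<N_j}h_t$
\EndFor
\State \Return $\bar h-\mu\one$
\end{algorithmic}
\end{algorithm}

The \emph{transcript} consists of all signs and samples, and it determines all candidates. When $t$ ranges over the calls of all phases, $\lambda(t)$ denotes the temperature $\lambda_j$ of call $t$. The \emph{load} of a search is the edge vector
\begin{equation}\label{eq:load}
 \Gamma\coloneqq\frac{C_\lambda^2r}{\eps^2}\sum_t\frac{\min\{q_t,1\}}{\lambda(t)^2}.
\end{equation}
By~\eqref{eq:params},
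\begin{equation}\label{eq:schedule}
 \frac{C_\lambda^2r}{\eps^2}\cdot\frac{N_j}{\lambda_j^2}\le C\kappa^{6j},
\end{equation}
so every coordinate of $\Gamma$ is at most an absolute constant $\Gamma_{\max}$.

\subsection{The two trials}

\paragraph{One relative error.}
For Theorem~\ref{thm:main}, take $\ell=\ell_\gamma$ and $r=\min\{\ell_\gamma,\ell_\delta\}$. Release $y$, and draw hidden independent $Z_e$ with $\Pr[Z_e=kU]\propto e^{-\eps U|k|}$ for $k\in\mathbb Z$. The trial returns
\[
 \widehat w\coloneqq\wh+\textsc{Search}(w-\wh+Z).
\]
If $r=\ell$, it aborts instead when some vertex $u$ has
\begin{equation}\label{eq:abort}
 \mathrm{cost}_u\coloneqq\sum_t\min\Bigl\{\frac{1+|z_{t,u}|}{\lambda(t)},
 \frac{U(1+|z_{t,u}|)^2}{\lambda(t)^2}\Bigr\}>\eps.
\end{equation}

\paragraph{All relative errors.}
For Theorem~\ref{thm:all}, take $\ell=r=\log n+\ell_\delta$. Release $y$ and put $x=w-\wh$. For $F\subseteq\cP$, let $x[F]$ agree with $x$ on $F$ and vanish elsewhere. Start with the active set $\cP_2=\cP$. For $i=2,\ldots,I$, where $I=\lfloor\log_2\sqrt n\rfloor$, perform these steps with $\gamma=2^{-i}$.
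\begin{enumerate}
\item Compute $\widehat b_i=\textsc{Search}(x[\cP_i])$ and its load $\Gamma_i$.
\item Retire $F_i=\{e\in\cP_i:\sum_{k\le i}\Gamma_{k,e}\ge1\}$, and put $\cP_{i+1}=\cP_i\setminus F_i$.
\item Compute $\widehat c_i=\textsc{Search}(x[F_i])$.
\end{enumerate}
The trial returns $y$ and all estimates $\widehat w_i\coloneqq\wh+\widehat b_i+\sum_{k<i}\widehat c_k$.

In both cases, the full mechanism amplifies the trial by Lemma~\ref{lem:amplify} and then applies Lemma~\ref{lem:reconcile}.

\section{Analysis}\label{sec:analysis}

We study the oracle first, then the accuracy and privacy of the search, and finally prove Theorems~\ref{thm:main} and~\ref{thm:all}.

\subsection{The resolvent oracle}

On the positive definite cone, $(M^{-1})_{ii}$ is convex and decreasing in the semidefinite order. Hence $\psi$ is log-concave and nondecreasing. Where $\psi(M)>0$, all entries of $M^{-1}$ have absolute value below one, and $M\succeq I/n$. It follows that $\psi$ is twice continuously differentiable on all symmetric matrices. Its first two derivatives are bounded and vanish wherever $\psi$ does. This justifies the differentiations under the integral below.

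Fix $A$. On the support of~\eqref{eq:oracle}, write
\[
 X=M^{-1},\qquad\omega_i=\frac1{1-X_{ii}},\qquad Y_u=\norm{X\be_u}_2^2,\qquad
 R(d)=\sum_i\omega_i(Xd)_i^2 .
\]

\begin{lemma}[Shift inequalities]\label{lem:shift}
If $\psi(M)>0$ and $0<t\le1$, then
\begin{equation}\label{eq:shift}
 \psi(M+t\be_u\be_u^\top)\ge\bigl(1+tR(\be_u)/2\bigr)^3\psi(M).
\end{equation}
For every $d\in\R^n$ and every coordinatewise nondecreasing $\phi\ge0$,
\begin{align}
 \E e^{Y_u}&\le C,\label{eq:m1}\\
 \E\bigl[e^{3Y_u/4}\norm{Xd}_2^2\bigr]&\le C\,\E\norm{Xd}_2^2,\label{eq:m2}\\
 \E\bigl[\phi(\nu)\,\omega_u^3(Xd)_u^2\bigr]&\le C\,\E\bigl[\phi(\nu)(Xd)_u^2\bigr].\label{eq:m3}
\end{align}
\end{lemma}
\begin{proof}
Let $M'=M+t\be_u\be_u^\top$ and $X'=(M')^{-1}$. By the Sherman--Morrison formula,
\[
 \frac{\psi(M')}{\psi(M)}=\prod_i\Bigl(1+\frac{t\,\omega_iX_{iu}^2}{1+tX_{uu}}\Bigr)^3
 \ge\prod_i\bigl(1+t\,\omega_iX_{iu}^2/2\bigr)^3,
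\]
which gives~\eqref{eq:shift}. Now let $t=1$. Since $(1+s/2)^3\ge e^s$ on $[0,1]$, the ratio is at least $e^{Y_u}$. Since $X'_{uu}=X_{uu}/(1+X_{uu})\le1/2$, the factor $i=u$ shows that it is also at least $\omega_u^3/8$. Translating the integral by $\be_u$ therefore gives, for every $F\ge0$,
\[
 \E\bigl[F(\nu+\be_u)\max\{e^{Y_u},\omega_u^3/8\}\bigr]\le3\,\E F(\nu).
\]
The choice $F=1$ proves~\eqref{eq:m1}. The resolvent identity $Xd=X'd+(X'd)_uX\be_u$ yields
\[
 \norm{Xd}_2\le(1+\sqrt{Y_u})\norm{X'd}_2,\qquad|(Xd)_u|\le2|(X'd)_u|.
\]
Taking $F=\norm{Xd}_2^2$ and $F=\phi(\nu)(Xd)_u^2$ proves~\eqref{eq:m2} and~\eqref{eq:m3}.
\end{proof}

For a pair $e=uv$, put $m_e\coloneqq1+|z_u|+|z_v|$.

\begin{lemma}[Oracle accuracy]\label{lem:accuracy}
The sample $z$ and the vector $q=q(z)$ satisfy
\begin{equation}\label{eq:tails}
 \E e^{|z_u|/2}\le C,\qquad\E\bigl[q_ee^{m_e/8}\bigr]\le C\,\E q_e.
\end{equation}
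Consequently $\E q\in C\cQ$, $\E q_e^2\le C\,\E q_e$, and $\E\min\{q_e,1\}\ge c\,\E q_e$. If $A=L_x$, then
\begin{equation}\label{eq:value}
 \E\ip xq\ge c\SDP(x)-Cn.
\end{equation}
\end{lemma}
\begin{proof}
For $|t|\le1/2$ we have $\E e^{tg_i}=1/\cos(\pi t/2)\le e^{2t^2}$. As $|X_{ui}|\le1$, it follows that $\E[e^{t|z_u|}\mid\nu]\le2e^{2t^2Y_u}$ for $0\le t\le1/2$. With~\eqref{eq:m1}, this proves the first bound in~\eqref{eq:tails}. For $e=uv$ and $Y=\max\{Y_u,Y_v\}$, it also gives
\begin{equation}\label{eq:cond}
 \E[e^{m_e/8}\mid\nu]\le Ce^{Y/8},\qquad\E[e^{m_e/4}\mid\nu]\le Ce^{Y/2}.
\end{equation}
Given $\nu$, the variable $q_e=\ip{Xd_e}g^2$ has mean $\E g_1^2\cdot\norm{Xd_e}_2^2$ and second moment at most $C\norm{Xd_e}_2^4$. By Cauchy--Schwarz, $\E[q_ee^{m_e/8}\mid\nu]\le Ce^{Y/4}\norm{Xd_e}_2^2$. Now~\eqref{eq:m2} proves the second bound.

The matrix $\E zz^\top$ is positive semidefinite with bounded diagonal, so $\E q\in C\cQ$. The bound on $\E q_e^2$ follows from $q_e\le m_e^2$. The third consequence follows from $K\min\{q_e,1\}\ge q_e-q_e^2/K$ with a large constant $K$.

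For~\eqref{eq:value}, note that $\partial\log\psi/\partial\nu_u=3R(\be_u)$. Integration by parts in $\nu_u\in[0,\infty)$ gives
\[
 \E\nu_u=1+3\,\E[\nu_uR(\be_u)]\le1+C\,\E[\nu_uY_u].
\]
The inequality applies~\eqref{eq:m3} at each vertex $i$, with $d=\be_u$ and $\phi(\nu)=\nu_u$. Since $A\prec\diag(\nu)$ and $\nu\ge0$, we have $\SDP(x)\le\sum_u\nu_u$. Finally, $\E\ip xq=\E g_1^2\cdot\E\tr(AX^2)$, and $\tr(AX^2)=\sum_u\nu_uY_u-\tr X\ge\sum_u\nu_uY_u-n$.
\end{proof}

Let $P_A$ be the density of $z$. The next lemma describes its dependence on one edge weight.

\begin{lemma}[Oracle stability]\label{lem:stability}
Fix a pair $e=uv$ and put $\varphi_z(t)=\log P_{A+td_ed_e^\top}(z)$. For all $A$, $z$, and $t$,
\begin{equation}\label{eq:pointwise}
 |\varphi_z'(t)|\le8m_e,\qquad\varphi_z''(t)\ge-Cm_e^2.
\end{equation}
Under $z\sim P_A$, the score $s=\varphi_z'(0)$ satisfies $\E s=0$ and $\E[s^2e^{m_e/8}]\le C\,\E q_e$.
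\end{lemma}
\begin{proof}
Write $d=d_e$, $m=m_e$, and $R=R(d)$. Since $A$ is arbitrary, it suffices to consider derivatives at $t=0$. We have
\[
 P_A(z)=\frac{I_A}{\mathcal Z_A},\qquad
 I_A=\int_{\nu\ge0}\psi(M)\det(M)\prod_i\rho\bigl((Mz)_i\bigr)e^{-\sum_i\nu_i}\,d\nu .
\]
Replace $A$ by $A+tdd^\top$ and $\nu$ by $\nu+2|t|(\be_u+\be_v)$. The new matrix $M'$ satisfies $M'\succeq M$ and $\norm{(M'-M)z}_1\le4|t|(|z_u|+|z_v|)$. Neither $\psi$ nor $\det$ decreases, and $\log\rho$ is $1$-Lipschitz. Thus $\log I_A$ drops by at most $4|t|m$, and $\log\mathcal Z_A$ by at most $4|t|$. The same holds for the reverse change, which proves the first bound in~\eqref{eq:pointwise}.

Let $W$ be the logarithm of the integrand of $I_A$, and let primes now denote derivatives in $t$ at fixed $\nu$. The derivative of $X$ is $Xdd^\top X$, so
\begin{align*}
 W'&=-3R-d^\top Xd+(d^\top z)\sum_id_i\tanh\bigl((Mz)_i\bigr),\\
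 -W''&\le3\sum_i\omega_i^2(Xd)_i^4+6(d^\top Xd)R+(d^\top Xd)^2+2(d^\top z)^2\le C(R^2+m^2),
\end{align*}
where we used $d^\top Xd\le4$. By Pr\'ekopa's theorem, $\log\mathcal Z_A$ is concave in $A$. Hence
\[
 \varphi_z''(0)\ge(\log I_A)''=\E[W''\mid z]+\operatorname{Var}(W'\mid z)\ge-C\,\E[R^2+m^2\mid z].
\]
By~\eqref{eq:shift}, raising $\nu_u$ by $1/m$ multiplies the integrand of $I_A$ by at least $(1+R(\be_u)/(2m))^3/3$. The translated integral is at most $I_A$, so $\E[R(\be_u)^2\mid z]\le Cm^2$. The same holds at $v$, and $R\le2R(\be_u)+2R(\be_v)$. This proves the second bound in~\eqref{eq:pointwise}.

The first bound and~\eqref{eq:tails} allow us to differentiate $\int P_A=1$, giving $\E s=0$. Moreover, $s=\E[W'\mid z]+3\,\E R$ and $(W')^2\le C(R^2+\norm{Xd}_2^2+q_e)$. Jensen's inequality, \eqref{eq:tails}, \eqref{eq:cond}, and~\eqref{eq:m2} reduce the last claim to $\E[R^2e^{Y/8}]\le C\,\E\norm{Xd}_2^2$, where $Y=\max\{Y_u,Y_v\}$. By Cauchy--Schwarz and $\norm{Xd}_2^2\le4Y$,
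\[
 R^2e^{Y/8}\le Ce^{Y/4}\sum_i\omega_i^2(Xd)_i^2\le C\sum_i\bigl(\omega_i^3+e^{3Y/4}\bigr)(Xd)_i^2 .
\]
Now apply~\eqref{eq:m3} and~\eqref{eq:m2}.
\end{proof}

\subsection{Accuracy of the search}

Consider phase $j$, and write $a=a_j$, $\eta=a_{j+1}=\kappa a$, and $N=N_j$. The following regret bound is deterministic. Its leading term is the error of the starting point, with no dependence on the total weight.

\begin{lemma}[Regret from a warm start]\label{lem:regret}
For every $b\in\cB$ and all signs and samples,
\[
 \sum_{t<N}\theta_t\ip{b-h_t}{q_t}\le\frac{10\ell}{\eta^2}\err_\eta(h_0,b)
 +2\eta\sum_{t<N}\ip{b+h_0+h_t}{q_t+q_t^2}.
\]
\end{lemma}
\begin{proof}
Let $f\in\cB$ and $p_t=\min\{\eta q_t,1\}$, so that $0\le\eta q_t-p_t\le\eta^2q_t^2$. Clipping to $\cB$ does not increase the divergence from $f$, and $e^s\le1+s+s^2$ for $|s|\le1$. Hence
\begin{align*}
 \KL(f\Vert h_{t+1})-\KL(f\Vert h_t)&\le-\theta_t\ip{f-h_t}{p_t}+\ip{h_t}{p_t^2}\\
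 &\le-\eta\theta_t\ip{f-h_t}{q_t}+\eta^2\ip{f+2h_t}{q_t^2}.
\end{align*}
Summation gives
\begin{equation}\label{eq:regret}
 \sum_t\theta_t\ip{f-h_t}{q_t}\le\frac{\KL(f\Vert h_0)}\eta+\eta\sum_t\ip{f+2h_t}{q_t^2}.
\end{equation}

We now choose $f$. Put $\tau=\eta^2/(5\ell)$ and $D^\pm=\tau\sum_{t:\theta_t=\pm1}q_t$, and define
\[
 K\coloneqq\int_0^1e^{-sD^+-(1-s)D^-}\,ds,\qquad f\coloneqq K\odot h_0+(\one-K)\odot b\in\cB.
\]
The endpoints of $\cB$ have ratio $1+8\ell n\gamma^2\le e^{5\ell-1}$, so the summand of $\KL(b\Vert h_0)$ at $e$ is at most $5\ell(b_e+h_{0,e})$. By convexity and $\one-K\le D^++D^-$,
\begin{equation}\label{eq:klf}
 \frac{\KL(f\Vert h_0)}\eta\le\frac{5\ell}\eta\ip{b+h_0}{\one-K}\le\eta\sum_t\ip{b+h_0}{q_t}.
\end{equation}
The vectors $D^\pm$ are squared Euclidean distances, so $k^\pm\coloneqq\one-e^{-D^\pm}$ belong to $\cQ$ by~\eqref{eq:kernel}. Evaluating the integral gives $K\odot(D^+-D^-)=k^+-k^-$. Using~\eqref{eq:err} and $k^\pm\le D^\pm$, we obtain
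\begin{equation}\label{eq:bf}
 \sum_t\theta_t\ip{b-f}{q_t}=\frac1\tau\ip{b-h_0}{k^+-k^-}
 \le\eta\sum_t\ip b{q_t}+\frac2\tau\err_\eta(h_0,b).
\end{equation}
Add~\eqref{eq:regret} and~\eqref{eq:bf}, and use~\eqref{eq:klf} and $f\le b+h_0$.
\end{proof}

\begin{lemma}[Accuracy of a phase]\label{lem:phase}
Let $\kappa$ be a sufficiently small constant. Suppose that $\bar x=b+\xi$ with $b\in\cB$, and fix the starting point $h_0$. The output $\bar h$ of the phase satisfies
\begin{equation}\label{eq:phase}
 \E\Bigl[\err_a(\bar h,b)+\frac aN\sum_{t<N}\ip b{q_t}\Bigr]
 \le C_2\Bigl[n\lambda_j+\norm\xi_{\cQ}+\Bigl(a+\frac\ell{\eta^2N}\Bigr)\err_\eta(h_0,b)\Bigr],
\end{equation}
where $C_2$ does not depend on $c_a$, $C_N$, or $C_\lambda$.
\end{lemma}
\begin{proof}
Put $E_t=\err_a(h_t,b)$ and $E_*=\err_\eta(h_0,b)$. Let $\bar q_t\in C\cQ$ be the mean of $q_t$ given the past and $\theta_t$. Apply~\eqref{eq:value} and replace $\bar x$ by $b$ on both sides, at a cost of $C\norm\xi_{\cQ}$:
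\[
 \ip{\theta_t(b-h_t)-ab}{\bar q_t}\ge c\SDP\bigl(\theta_t(b-h_t)-ab\bigr)-C(n\lambda_j+\norm\xi_{\cQ}).
\]
Since $\SDP\ge0$, averaging over the sign gives, for a constant $c_1\in(0,1]$,
\[
 \E\,\theta_t\ip{b-h_t}{q_t}\ge\E\bigl[a\ip b{q_t}+c_1E_t\bigr]-C(n\lambda_j+\norm\xi_{\cQ}).
\]
In the other direction, Lemma~\ref{lem:accuracy} and~\eqref{eq:err} give
\[
 2\,\E\ip{b+h_0+h_t}{q_t+q_t^2}\le C\,\E\ip{b+h_0+h_t}{\bar q_t}\le C_1\E\bigl[\ip b{q_t}+E_*+E_t\bigr].
\]
Take $\kappa\le c_1/(2C_1)$ and insert both bounds into Lemma~\ref{lem:regret}. This yields
\[
 \frac12\sum_t\E\bigl[a\ip b{q_t}+c_1E_t\bigr]\le CN(n\lambda_j+\norm\xi_{\cQ})+\Bigl(\frac{10\ell}{\eta^2}+aN\Bigr)E_*.
\]
Divide by $N$ and use the convexity of $\err_a$.
\end{proof}

\begin{proposition}[Accuracy of the search]\label{prop:search}
Let $x=b+\xi$ with $b\in[0,2U]^{\cP}$. The output $\widehat b$ and the load $\Gamma$ of \textsc{Search}$(x)$ satisfy
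\[
 \E\bigl[\err_{\gamma/3}(\widehat b,b)+\gamma\ip b\Gamma\bigr]\le C(n\lambda+\norm\xi_{\cQ}).
\]
\end{proposition}
\begin{proof}
Put $T=n\lambda+\norm\xi_{\cQ}$ and apply Lemma~\ref{lem:phase} to $b+\mu\one$. Choose $c_a$ and $C_N$ so that $C_2(c_a+1/(\kappa^2C_N))\le\kappa^4/2$. The first phase starts with error at most $4n^2U\le16n\lambda_J$. By downward induction, the unconditional expectation on the left of~\eqref{eq:phase} in phase $j$ is at most $\max\{2C_2,16\}\kappa^{-4j}T$.

The case $j=0$ bounds the error, because $a_0\le\gamma/3$ and removing the floor costs at most $2\gamma\mu n^2\le2n\lambda$. By~\eqref{eq:load} and~\eqref{eq:schedule},
\[
 \E\ip b\Gamma\le\sum_jC\kappa^{6j}\,\frac{\kappa^{-4j}T}{a_j}\le\frac{CT}\gamma.\qedhere
\]
\end{proof}

\subsection{Privacy of the search}

\begin{lemma}[Approximate privacy]\label{lem:approx}
Consider a fixed number of searches with common parameters $\eps,\ell,r$. Each runs on $x[F]$ for a set $F$ determined by the preceding transcripts. Suppose that on every execution, each pair $e$ has total load at most $1+2\Gamma_{\max}$ over the searches with $e\in F$. If $C_\lambda$ is large enough, the joint transcript is $(\eps,4\eps e^{-r})$-differentially private for real inputs $x$ at $\ell_1$ distance at most one.
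\end{lemma}
\begin{proof}
Fix $e$, and let $S$ be the derivative in $x_e$ of the log-density of the transcript. Then $S=\sum_tS_t$, where the sum is over calls with $e\in F$. Here $S_t$ is the score of Lemma~\ref{lem:stability}, multiplied by a factor of absolute value at most $2/\lambda(t)$.

Put $\chi_t=\min\{q_{t,e},1\}/\lambda(t)^2$, and condition on the past and $\theta_t$. If $|\alpha|\le c\lambda(t)$, then $|2\alpha S_t|\le m_e/8$. The inequality $e^s\le1+s+s^2e^{|s|}$ and Lemmas~\ref{lem:stability} and~\ref{lem:accuracy} give the first of the bounds
\[
 \E e^{2\alpha S_t}\le1+C_3\alpha^2\E\chi_t,\qquad
 \E e^{-2C_3\alpha^2\chi_t}\le1-C_3\alpha^2\E\chi_t.
\]
The second holds for small enough $c$, since $e^{-s}\le1-s/2$ on $[0,1]$. By the arithmetic--geometric mean inequality, $\E\exp(\alpha S_t-C_3\alpha^2\chi_t)\le1$.

Take $\alpha=\pm2r/\eps$, so that $|\alpha|\le\lambda(t)/C_\lambda$. The load hypothesis gives $C_3\alpha^2\sum_t\chi_t\le r$ for large $C_\lambda$. Multiplying the conditional bounds yields $\E e^{\alpha S}\le e^r$, and therefore
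\[
 \E(|S|-\eps)_+\le\frac2{|\alpha|}e^{r-|\alpha|\eps}\le2\eps e^{-r}.
\]
This holds for every pair and every input. Along the segment between two inputs at distance at most one, the probability $p(s)$ of any event thus satisfies $p'(s)\le\eps p(s)+2\eps e^{-r}$. Integrating over $s\in[0,1]$ proves the lemma.
\end{proof}

\begin{lemma}[Pure privacy]\label{lem:pure}
Let $r=\ell$ and let $C_\lambda$ be large enough. With the abort rule~\eqref{eq:abort}, the transcript of \textsc{Search}$(x+Z)$ is an $(O(\eps),0)$-private trial as a function of $x$. It aborts with probability at most $1/100$.
\end{lemma}
\begin{proof}
The abort rule depends only on the transcript. Fix a transcript that passes it, and let $F(x)$ be its log-density under \textsc{Search}$(x)$. Let $\sigma$ be plus or minus the indicator of a pair $e=uv$, let $0\le s\le1$, and put $p=s/U$. Any function with $|\varphi'|\le\Lambda_1$ and $\varphi''\ge-\Lambda_2$ satisfies
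\[
 \varphi(s)-(1-p)\varphi(0)-p\varphi(U)\le s\min\{2\Lambda_1,U\Lambda_2/2\}.
\]
Apply this to each call, using~\eqref{eq:pointwise}. The right sides sum to at most $Cs(\mathrm{cost}_u+\mathrm{cost}_v)\le C\eps s$. Since $p\eps U=\eps s$, we get
\[
 F(x+s\sigma)\le(1-p)F(x)+p\bigl(F(x+U\sigma)-\eps U\bigr)+C\eps s.
\]
By convexity of the exponential,
\[
 e^{F(x+s\sigma)}\le e^{C\eps s}\bigl[(1-p)e^{F(x)}+pe^{-\eps U}e^{F(x+U\sigma)}\bigr].
\]
Replace $x$ by $x+Z$ and average. Translating $Z$ by $U\sigma$ changes its probabilities by a factor of at most $e^{\eps U}$. Hence $\E e^{F(x+s\sigma+Z)}\le e^{C\eps s}\,\E e^{F(x+Z)}$. Changing the coordinates one at a time proves privacy.

For the abort probability, let $c_t$ be the summand of $\mathrm{cost}_u$ for call $t$. Since $\lambda c_t\le1+|z_{t,u}|$, the inequality $e^s\le1+se^s$ and~\eqref{eq:tails} give $\E[e^{\lambda c_t/4}\mid\text{past}]\le1+C\lambda U/\lambda(t)^2$. By~\eqref{eq:schedule}, $U\sum_t\lambda(t)^{-2}\le C\eps/C_\lambda^2$. Thus, for large $C_\lambda$,
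\[
 \Pr[\mathrm{cost}_u>\eps]\le e^{-\lambda\eps/8}=e^{-C_\lambda\ell/(8\gamma)}.
\]
Finally, $\log n\le\ell+2\log(1/\gamma)\le3\ell/\gamma$, so a union bound over the vertices suffices.
\end{proof}

\subsection{Proof of the upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $1/\delta$ attains the last minimum in~\eqref{eq:Bstar}. Output $h_e=\lfloor\delta w_e+\upsilon_e\rfloor/\delta$ with independent uniform $\upsilon_e\in[0,1)$. Coupling through $\upsilon$ shows that this is $(0,\delta)$-differentially private. The quantity $\delta(h-w)(S)$ is a centered sum of at most $n^2/4$ independent Bernoulli variables, whose means sum to at most $\delta w(S)$. Its moment generating function at $\pm\gamma$ is therefore at most $\exp(\gamma^2\delta w(S))$. This gives error at most $\gamma w(S)+3n/(\gamma\delta)$, except with probability $2e^{-3n}$. For $\gamma<n^{-1/2}$ we use Hoeffding's inequality instead, which gives error $n^{3/2}/\delta$ except with probability $2e^{-8n}$. A union bound over the cuts completes this case.

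In the remaining cases we exhibit an $(O(\eps),O(\delta))$-private trial that, with probability at least $2/3$, returns $\widehat w$ with $\err_{\gamma/3}(\widehat w,w)\le CB^\star$. If $\gamma<n^{-1/2}$, then $B^\star=\Theta(n^{3/2}/\eps)$, and $\widehat w=y$ suffices by~\eqref{eq:noise}.

Otherwise $B^\star=\Theta(n\lambda)$, and we use the trial for one relative error. Given $y$, the vector $w-\wh$ is a public translate of $w$. If $r=\ell$, privacy follows by multiplying the likelihood-ratio bound for $y$ with that of Lemma~\ref{lem:pure}. If $r<\ell$, then $r=\ell_\delta$ and $\eps e^{-r}\le\delta$. Privacy then follows from Lemma~\ref{lem:approx}, applied for each value of $Z$, and composition with the release of $y$.

For accuracy, write $w-\wh=b+\xi$ as in Lemma~\ref{lem:light}. Both $\xi_e$ and $Z_e$ have variance at most $CU^2e^{-\eps U}\le Ce^{-\ell}/\eps^2\le C/(\eps^2n\gamma^2)$. By~\eqref{eq:noise}, $\E\norm\xi_{\cQ}+\E\norm Z_{\cQ}\le Cn/(\eps\gamma)$. Let $\widehat b$ be the output of the search on $b+(\xi+Z)$. Since $b\le w$, Proposition~\ref{prop:search}, applied conditionally on $\zeta$ and $Z$, gives
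\[
 \E\err_{\gamma/3}(\widehat w,w)\le\E\bigl[\err_{\gamma/3}(\widehat b,b)+\norm\xi_{\cQ}\bigr]\le Cn\lambda.
\]
Markov's inequality and the bound on aborting give the claimed success probability.

Apply Lemma~\ref{lem:amplify} with $\Psi=\err_{\gamma/3}(\widehat w,w)-CB^\star$, $p=1/2$, and $\beta=e^{-n}$. The error grows by $O(n/\eps)=O(B^\star)$. Lemma~\ref{lem:reconcile} then produces $H$. Appendix~\ref{sec:impl} bounds the running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We use the trial for all relative errors. A pair has accumulated load below one before the last search in which it is active. That search, and the search on its retired set if there is one, add at most $2\Gamma_{\max}$. Since $\eps e^{-r}\le\delta/n$, Lemma~\ref{lem:approx} and composition with the release of $y$ show that the trial is $(2\eps,4\delta/n)$-private.

With probability at least $1/2$, we have $\norm\zeta_\infty\le U$ and $\norm\zeta_{\cQ}\le Cn^{3/2}/\eps$. On this event, Lemma~\ref{lem:light} gives $0\le x\le\min\{w,2U\}$. Given the past, each search then meets twice the bound of Proposition~\ref{prop:search}, with $\xi=0$, with probability at least $1/2$. There are at most $\log_2n$ searches. All these events therefore hold together with probability at least $1/(2n)$. Assume that they do, and put $\Lambda=n\ell/\eps$.

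Every pair in $F_i$ was active in all rounds $k\le i$ and has accumulated load at least one. Hence
\[
 \norm{x[F_i]}_1\le\sum_{k\le i}\ip{x[\cP_k]}{\Gamma_k}\le\sum_{k\le i}C4^k\Lambda\le C4^i\Lambda.
\]
By~\eqref{eq:err}, the retired part is thus estimated with purely additive error,
\[
 \norm{\widehat c_i-x[F_i]}_{\cQ}\le4\cdot2^{-i}\norm{x[F_i]}_1+C2^i\Lambda\le C2^i\Lambda.
\]
Now $w=\wh+x[\cP_i]+\sum_{k<i}x[F_k]$ and $x[\cP_i]\le w$. Summing the geometric series gives
\[
 \err_{2^{-i}/3}(\widehat w_i,w)\le C2^i\Lambda\quad(2\le i\le I),\qquad\err_0(y,w)\le Cn^{3/2}/\eps.
\]

Let $\Psi$ be the largest difference between a left side and its right side in this display. Apply Lemma~\ref{lem:amplify} with $p=1/(4n)$ and $\beta=e^{-n}$. The result is $(O(\eps),O(\delta))$-differentially private, and each bound grows by $O(n/\eps)$. Lemma~\ref{lem:reconcile} gives one graph that satisfies~\eqref{eq:goal} for each of the pairs $(\gamma,B)=(2^{-i},C2^i\Lambda)$ and for $(0,Cn^{3/2}/\eps)$. The first family gives $B=O(\Lambda/\gamma)$ for $\gamma\ge2^{-I}$. The last pair gives it for $\gamma<2^{-I}\le2/\sqrt n$. Choosing $\gamma=\min\{1/4,\sqrt{\Lambda/w(S)}\}$ for each cut proves the stated bound.
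\end{proof}

\section{Lower bound}\label{sec:lower}

Fix a mechanism as in Theorem~\ref{thm:lower} and a large constant $C_0$. The notation introduced in this section is local to it.

Suppose first that $\min\{\ell_\gamma,\ell_\delta\}\le C_0$, and put $\eps'=\max\{\eps,100\delta\}\le1$. Then $B^\star=O(n\min\{\sqrt n,\gamma^{-1}\}/\eps')$. The mechanism is $(\eps',\delta)$-differentially private, so~\eqref{eq:LM} proves the theorem. If $\gamma=0$, we apply~\eqref{eq:LM} with relative error $n^{-1/2}$.

From now on, $\ell_\gamma,\ell_\delta>C_0$; in particular $\gamma>n^{-1/2}$. By Lemma~\ref{lem:amplify}, we may pass to an $(O(\eps),O(\delta))$-differentially private mechanism with additive error $B'=B+8/\eps$ and failure probability $10^{-3}$. Put
\[
 d=\Bigl\lfloor\frac1{16\gamma^2}\Bigr\rfloor,\qquad
 k=\Bigl\lfloor\log_2\frac n{2d}\Bigr\rfloor=\Theta(\ell_\gamma),\qquad
 W=\lceil1/\eps\rceil .
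\]
By group privacy, moving weight $W$ from one pair to another costs $(\eps_1,\delta_1)$, where $\eps_1\ge1$ is an absolute constant and $\delta_1=C\delta/\eps$.

For integers $g,J\ge1$, a \emph{two-level sample} consists of the $D=Jg$ points
\[
 x_{ji}=100\,\vartheta+\eta_j+\zeta_{ji}\qquad(j\in[J],\ i\in[g]),
\]
where $\vartheta,\eta_j,\zeta_{ji}$ are independent standard Gaussian vectors in $\R^k$. The first claim limits how well a private estimator can correlate with $\vartheta$. Group privacy controls moderate correlations with a group, and the privacy of single points controls large ones.

\begin{claim}\label{claim:finger}
Suppose that $g\le k$ and $\delta_1\le e^{-2\eps_1g}$. If $\widehat\vartheta\in[-1,1]^k$ is computed from the sample with $(\eps_1,\delta_1)$-differential privacy under replacement of one point, then
\[
 \E\ip{\widehat\vartheta}\vartheta\le CDk\bigl((gk)^{-1/2}+\delta_1\bigr).
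\]
\end{claim}
\begin{proof}
The Gaussian vector $\vartheta-100\sum_j\eta_j$ is uncorrelated with every point, hence independent of the sample. Thus $\E\ip{\widehat\vartheta}\vartheta=100\sum_j\E\ip{\widehat\vartheta}{\eta_j}$. Fix $j$, and put $T=\ip{\widehat\vartheta}{\eta_j}$ and $T_i=\ip{\widehat\vartheta}{\zeta_{ji}}$. It suffices to show $\E T\le C\sqrt{gk}+2gk\delta_1$. With $t_0=2\sqrt{\eps_1gk}$,
\begin{equation}\label{eq:split}
 T\le\min\{T,gt_0\}+\Bigl|T-\sum_iT_i\Bigr|+\sum_i(T_i-t_0)_+.
\end{equation}
The vector $\eta_j-\sum_i\zeta_{ji}$ is also independent of the sample, so the middle term has mean at most $\sqrt{(g+1)k}$.

Replacing all points of group $j$ by zero makes the estimator independent of $\eta_j$. Replacing only $x_{ji}$ makes it independent of $\zeta_{ji}$. Privacy and the Gaussian tail bound therefore give, for $t\ge0$,
\[
 \Pr[T>t]\le e^{\eps_1g}\bigl(e^{-t^2/(2k)}+g\delta_1\bigr),\qquad
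 \Pr[T_i>t]\le e^{\eps_1}e^{-t^2/(2k)}+\delta_1.
\]
We have $\int_{t_0}^\infty e^{-t^2/(2k)}\,dt\le\sqrt k\,e^{-2\eps_1g}$ and $g^2e^{\eps_1g}\delta_1\le1$. Integrating the first tail over $[t_0,gt_0]$ shows that $\E\min\{T,gt_0\}\le2t_0+\sqrt k$.

For the last term of~\eqref{eq:split}, we integrate the second tail up to $2k$ and use $T_i\le\norm{\zeta_{ji}}_1$ beyond it. This norm has mean and variance at most $k$. Since $(s-k)_+\le s^2/(4k)$, we have $\E(\norm{\zeta_{ji}}_1-2k)_+\le1/4$. Hence
\[
 \E(T_i-t_0)_+\le e^{-\eps_1g}\sqrt k+2k\delta_1+1/4.
\]
Summing over $i$ and using $g\le\sqrt{gk}$ completes the proof.
\end{proof}

The second claim extracts such an estimator from an accurate release. Let the \emph{right} vertices be $[d]\times\{\pm1\}^k$, and call the other $\bar n\ge n/2$ vertices \emph{left}.

\begin{claim}\label{claim:embed}
If $B'\le10^{-3}\bar n\sqrt d\,DW$, there is an $(\eps_1,\delta_1)$-differentially private estimator $\widehat\vartheta\in[-1,1]^k$ with $\E\ip{\widehat\vartheta}\vartheta\ge k/20$.
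\end{claim}
\begin{proof}
For every left vertex $u$ and block $p\in[d]$, draw an independent two-level sample. Each of its points $x$ adds weight $W$ to the pair joining $u$ to $(p,\sign x)$. The resulting graph $G$ has total weight $\bar ndDW$. Let $H$ be the output of the mechanism, and define
\[
 m_{up}=\frac1{DW}\sum_{\sigma\in\{\pm1\}^k}(w_G)_{u,(p,\sigma)}\,\sigma\in[-1,1]^k.
\]
This is the average of the sign vectors in sample $(u,p)$. Define $\widehat m_{up}$ in the same way from $H$.

Fix a coordinate $l$ and signs $s\in\{\pm1\}^d$. Give the right vertex $(p,\sigma)$ the sign $s_p\sigma_l$. Any signs on the left now define a cut, and negating them defines a second cut. Each edge of $G$ crosses exactly one of the two. An edge of $H$ within one side crosses both or neither. Suppose that $H$ is accurate. Subtracting the two cut errors and maximizing over the left signs gives
\[
 DW\sum_u\Bigl|\sum_ps_p(\widehat m_{up}-m_{up})_l\Bigr|\le\gamma\bar ndDW+2B'.
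\]
Average over uniform $s$, using Khintchine's inequality with its optimal constant: $\E|\ip sv|\ge\norm v_2/\sqrt2\ge\norm v_1/\sqrt{2d}$. The average of $|\widehat m_{up}-m_{up}|_l$ over $(u,p)$ is then at most $\sqrt2\,(\gamma\sqrt d+0.002)<0.36$.

Clip $\widehat m_{up}$ to $[-1,1]^k$, which does not increase this error. Failure of the mechanism adds at most $0.002$ in expectation. A coordinate of a point has a different sign from that of its $\vartheta$ with probability $\pi^{-1}\arctan(\sqrt2/100)<0.005$. Hence, for some $(u,p)$, the clipped vector $\widehat\vartheta$ satisfies
\[
 \frac1k\sum_l\E\Delta_l\le0.4,\qquad\Delta_l\coloneqq|\widehat\vartheta_l-\sign\vartheta_l|\in[0,2].
\]
Treat the other samples as internal randomness. Replacing a point moves weight $W$, so $\widehat\vartheta$ is $(\eps_1,\delta_1)$-differentially private. Finally,
\[
 \widehat\vartheta_l\vartheta_l=|\vartheta_l|(1-\Delta_l)\ge|\vartheta_l|-\Delta_l-2(|\vartheta_l|-1)_+.
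\]
The claim follows from $\E|\vartheta_l|>0.797$ and $\E(|\vartheta_l|-1)_+<0.167$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a small enough constant $c_0\le1$, the conclusions of the two claims are incompatible whenever $D\le D_*\coloneqq c_0\min\{\sqrt{gk},1/\delta_1\}$. Choose
\[
 g=\Bigl\lfloor\min\Bigl\{c_0^2k,\frac{\log(1/\delta_1)}{2\eps_1}\Bigr\}\Bigr\rfloor,\qquad J=\lfloor D_*/g\rfloor.
\]
For large $C_0$, we have $1\le g\le D_*$ and $g=\Theta(\min\{\ell_\gamma,\ell_\delta\})$. Thus $D_*/2\le D\le D_*$, and Claim~\ref{claim:finger} applies. The hypothesis of Claim~\ref{claim:embed} must therefore fail, so
\[
 B'=\Omega\Bigl(\frac n{\gamma\eps}\min\Bigl\{\ell_\gamma,\sqrt{\ell_\gamma\ell_\delta},\frac\eps\delta\Bigr\}\Bigr)=\Omega(B^\star).
\]
Here $B^\star\ge n/\eps$, so the difference $B'-B=8/\eps$ is negligible for large $n$.
\end{proof}

\appendix
\section{Implementation}\label{sec:impl}

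We work in the real RAM model, with elementary functions, the floor function, and uniform random reals at unit cost. We do not analyze bit complexity. The running time is polynomial in $n$, $\log(1/\eps)$, and the logarithm of the largest true or noisy edge weight. For Theorem~\ref{thm:all} it is also polynomial in $\log(1/\delta)$. Each search makes $\poly(n,\ell)$ oracle calls, and amplification uses polynomially many trials. Two steps are not exact: evaluating semidefinite programs and sampling from~\eqref{eq:oracle}.

\subsection{Scores and samples}

We compute each score $\Psi$ by a deterministic solver with additive error at most one. The computed score changes by at most $4\cdot\frac43+2<10$ between adjacent inputs. Lemma~\ref{lem:amplify} therefore applies to it, after a shift by one.

For sampling, we use the following theorem of Lov\'asz and Vempala~\cite{LV06}. Let a convex body in $\R^m$ be given by a membership oracle, contain a known unit ball, and have diameter at most $T$. Then the density proportional to $e^{-x_m}$ on the body can be sampled to total variation error $\varsigma$ in time $\poly(m,T,\log(1/\varsigma))$.

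The law~\eqref{eq:oracle} is the marginal of the density proportional to $e^{-t}$ on the convex set
\[
 \Bigl\{(\nu,t):\nu\ge0,\ t\ge\sum_i\nu_i-\log\psi(\diag(\nu)-A)\Bigr\}.
\]
Since $\psi(M)\ge8^{-n}$ for $M\succeq2I$, this set contains the unit ball centered at $\nu=(\norm A_F+3)\one$ and $t=n(\norm A_F+8)$. Its section at height $t$ lies in $[0,t]^n$. Truncating at a height $\poly(n,\norm A_F,\log(1/\varsigma))$ thus changes the law by at most $\varsigma$, and the theorem applies.

To bound $\norm A_F$ on every execution, clip $w-\wh$ to $[-n^2U,n^2U]$. This is an $\ell_1$ contraction, so privacy is unaffected, and it alters the vector with probability less than $1/100$. Truncate $Z$ at $U\log(4n^2/\varsigma)$, at a total variation cost of at most $\varsigma$. Since $(U+\mu)/\lambda=O(\ell)$, every matrix then has norm $\poly(n,\ell,\log(1/\varsigma))$. Conditionally on $y$, a whole trial can therefore be simulated to any total variation error $\varsigma$ in time $\poly(n,\ell,\log(1/\varsigma))$.

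\subsection{Sampling error and privacy}

For the trials analyzed by Lemma~\ref{lem:approx}, take $\varsigma=\delta/(100n)$. This fits within their privacy and success allowances. In Theorem~\ref{thm:main}, this case occurs only when $\ell_\delta<\ell_\gamma$, so $\log(1/\delta)=O(\log(n/\eps))$.

For the trial analyzed by Lemma~\ref{lem:pure}, we use the standard device of mixing with a uniform output; see, for example,~\cite{LWMW25}. Round the output of the search down to multiples of $1/(\eps n^2)$, which adds $O(1/\eps)$ to its error. The result lies in a public set $\Omega$ with $\log|\Omega|=\poly(n)$. With probability $1/100$, skip the search and use a uniform element of $\Omega$.

Given $y$, every element of $\Omega$ now has probability at least $1/(100|\Omega|)$. With $\varsigma=\eps/(1000|\Omega|)$, the simulation changes each of these probabilities by a factor within $1\pm\eps/10$. The implemented trial is therefore still $(O(\eps),0)$-private. It succeeds with probability at least $1/2$, as the proof of Theorem~\ref{thm:main} requires.

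\end{document}
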